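\documentclass[11pt]{amsart}
\usepackage[text={450pt,660pt},centering]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\T}{\mathbb T}
\renewcommand{\P}{\mathbb P}
\renewcommand{\S}{\mathcal S}
\newcommand{\D}{\mathcal D}
\newcommand{\p}{\mathsf p}
\DeclareMathOperator{\Dis}{Dis}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\rough}{rough}
\DeclareMathOperator{\var}{var}

\begin{document}

\title{Phase coexistence in two-dimensional random-field systems}
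\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By the theorem of Aizenman and Wehr, all Gibbs states of a two-dimensional spin system in a random field give the same spatial average to the observable coupled to the field. Dario, Harel and Peled conjectured that the states agree on this observable site by site. We disprove the conjecture in both its averaged and its pointwise form, at positive and at zero temperature.

We construct three systems on $\Z^2$ in a Gaussian random field whose states disagree on the observable at a positive density of sites. The first is translation invariant and nearest neighbor, at zero temperature. The second is translation invariant, at positive temperature. The third is nearest neighbor with finitely many spin values, and has a continuum of such states at all low temperatures. The mechanism is a hierarchy of error-correcting codes, which makes the free energy difference between competing states much smaller than the Imry--Ma estimate.
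\end{abstract}

\maketitle

\section{Introduction}

Imry and Ma~\cite{IM} argued that two phases which are distinguished by an observable cannot coexist in the plane once a random field is coupled to that observable. In a square of side $L$ the field favors one phase by a random amount of order $L$, and this occasionally beats the cost of an interface. Aizenman and Wehr~\cite{AW} turned the argument into a theorem of great generality: almost surely, the \emph{spatial average} of the observable is the same in all Gibbs states. Dario, Harel and Peled~\cite{DHP} made the theorem quantitative and removed the assumption of translation invariance.

For the ferromagnetic Ising model, monotonicity upgrades the equality of averages to uniqueness of the Gibbs state. Without monotonicity, two states could differ almost everywhere, with signs that cancel in the average. Whether such \emph{incongruent} states exist in short-range systems is an old question in the theory of spin glasses~\cite{FH,NS01}. The uniqueness conjecture of~\cite{DHP} asserts that in two dimensions a random field always rules them out. It would be the definitive form of the Imry--Ma principle, and it contains the uniqueness of the ground-state pair of the planar Edwards--Anderson model as a special case.

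We show that the conjecture is false. It fails for translation-invariant nearest-neighbor systems at zero temperature, for translation-invariant systems at positive temperature, and for nearest-neighbor systems at positive temperature. In each case the states disagree at a positive density of sites, so the failure is not due to isolated domain walls. Thus a random field forbids a jump of the conjugate density in two dimensions, but it does not forbid phase coexistence.

The examples are built for the purpose, and they do not decide uniqueness for the Edwards--Anderson or random-field Potts models. We also do not obtain one example which is at once translation invariant, of finite range and at positive temperature.

Section~\ref{s:results} gives the setup and the results. Section~\ref{s:background} reviews earlier work and Section~\ref{s:strategy} explains the mechanism. After the preliminaries of Section~\ref{s:prelim}, the proofs occupy Sections~\ref{s:TI} and~\ref{s:NN}. Section~\ref{s:open} lists open problems.

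\section{Two-dimensional disordered spin systems}\label{s:results}

\subsection{The general setup}
We use the framework of~\cite[Section 2.1]{DHP}. Let $\Lambda_L=\{-L,\dots,L\}^2$, and let $\partial\Lambda$ be the outer vertex boundary of $\Lambda\subset\Z^2$. Spins take values in a probability space $(\S,\kappa)$. The base system is a family of bounded measurable functions $H_\Lambda:\S^{\Z^2}\to\R$, indexed by finite sets. It is \emph{consistent}: for $\Lambda'\subset\Lambda$, the difference $H_\Lambda-H_{\Lambda'}$ does not depend on the spins in $\Lambda'$. It also has \emph{bounded boundary effect}:
\begin{equation}\label{e:bbe}
|H_\Lambda(\sigma)-H_\Lambda(\sigma')|\le C_H|\partial\Lambda|\qquad\text{whenever }\sigma=\sigma'\text{ on }\Lambda .
\end{equation}
Both properties hold for \emph{nearest-neighbor} systems, in which $H_\Lambda$ is the sum of uniformly bounded terms attached to the sites and edges meeting $\Lambda$.

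The noised observable is $f_v(\sigma)=f(\sigma_v)$, where $f:\S\to\R^m$ and $|f|\le1$. The disorder $\eta=(\eta_v)$ consists of independent standard Gaussian vectors in $\R^m$. For $\lambda>0$, set
\[
H^{\eta,\lambda}_\Lambda(\sigma)=H_\Lambda(\sigma)-\lambda\sum_{v\in\Lambda}\eta_v\cdot f_v(\sigma).
\]
We write $\langle\cdot\rangle_\Lambda^\tau$ for the Gibbs expectation in $\Lambda$ at inverse temperature $\beta$ with boundary condition $\tau$. Gibbs measures are defined by the DLR equations. A \emph{ground configuration} minimizes every $H_\Lambda^{\eta,\lambda}$ given its values outside $\Lambda$. The periodic boundary conditions also considered in~\cite{DHP} play no part in our statements; including them could only increase the suprema below.

\subsection{The uniqueness conjecture}
Conjecture 2.1 of~\cite{DHP} states that for every such system and all $\beta,\lambda>0$, almost surely,
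\begin{equation}\label{e:avg}
\lim_{L\to\infty}\ \sup_{\tau_1,\tau_2}\frac1{|\Lambda_L|}\sum_{v\in\Lambda_L}\bigl|\langle f_v\rangle^{\tau_1}_{\Lambda_L}-\langle f_v\rangle^{\tau_2}_{\Lambda_L}\bigr|=0,
\end{equation}
and that for translation-invariant systems, almost surely,
\begin{equation}\label{e:pt}
\lim_{L\to\infty}\ \sup_{\tau_1,\tau_2}\bigl|\langle f_0\rangle^{\tau_1}_{\Lambda_L}-\langle f_0\rangle^{\tau_2}_{\Lambda_L}\bigr|=0 .
\end{equation}
The zero-temperature version, also proposed there, replaces thermal averages by values in configurations that minimize $H^{\eta,\lambda}_{\Lambda_L}$ given their boundary condition.

\subsection{Results}
For probability measures $\mu,\mu'$ on configurations, let
\[
\Dis_L(\mu,\mu')=\frac1{|\Lambda_L|}\sum_{v\in\Lambda_L}|\mu(f_v)-\mu'(f_v)|.
\]
We identify a configuration with the point mass at it.

\begin{theorem}\label{t:zero}
Let $\lambda>0$. There are a constant $c>0$ and a translation-invariant nearest-neighbor system, with compact metric $\S$, continuous interaction and continuous $f$, such that almost surely there exist ground configurations $\sigma,\sigma'$ with
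\[
\liminf_{L\to\infty}\Dis_L(\sigma,\sigma')\ge c .
\]
\end{theorem}

\begin{theorem}\label{t:pos}
There are $\beta,\lambda,c>0$ and a translation-invariant system, with compact metric $\S$, continuous $H_\Lambda$ and continuous $f$, such that almost surely there exist Gibbs measures $\mu,\mu'$ with
\[
\liminf_{L\to\infty}\Dis_L(\mu,\mu')\ge c .
\]
\end{theorem}

In these two theorems $\S$ is infinite and $m$ is a large absolute constant. In the next one the spin space is finite and the field is scalar, but the couplings depend on the position.

\begin{theorem}\label{t:NN}
There are a deterministic nearest-neighbor system with $\S=\{0,1\}^{10}$ and $f:\S\to\{-1,1\}$, constants $c,\lambda_0,C_0>0$ and integers $l_j\to\infty$ with the following property. If $0<\lambda\le\lambda_0$ and $\beta\ge C_0/\lambda$, then almost surely there exist Gibbs measures $\mu_z$, $z\in\{0,1\}^\N$, such that
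\[
\liminf_{j\to\infty}\Dis_{l_j}(\mu_z,\mu_{z'})\ge c\qquad\text{for all }z\ne z'.
\]
\end{theorem}

This system has uncountably many extremal Gibbs measures, since mixtures of countably many measures form a separable set in total variation.

\begin{corollary}
The statements~\eqref{e:avg} and~\eqref{e:pt} are both false for some translation-invariant system, and so are their zero-temperature versions.
\end{corollary}

\begin{proof}
By the DLR equations, the supremum in~\eqref{e:avg} is at least $\Dis_L(\mu,\mu')$ for any two Gibbs measures. If~\eqref{e:pt} held, then by translation invariance all Gibbs measures would almost surely agree on every $f_v$. So Theorem~\ref{t:pos} contradicts both statements. At zero temperature, use Theorem~\ref{t:zero} in the same way.
\end{proof}

\section{Background}\label{s:background}

\emph{Uniqueness in two dimensions:} For the ferromagnetic random-field Ising model, boundary influence decays exponentially~\cite{AHP,DX}. For general systems the closest results are in~\cite{DHP}. Its Theorem 2 shows that the differences in~\eqref{e:avg} average to zero against any bounded deterministic weights. Its Theorem 3 shows that translation-covariant Gibbs states agree on $f_0$. Hence the states found here are not separated by any deterministic weighted average of $f$, and those of Theorem~\ref{t:pos} cannot both be chosen as covariant functions of the field.

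\smallskip
\emph{The Edwards--Anderson model:} Newman and Stein~\cite{NS01} restricted the geometry of incongruent ground states in the plane. Arguin, Newman, Stein and Wehr~\cite{ANSW} developed lower bounds on the fluctuations of free energy differences, and the preprint~\cite{NS25} uses such bounds to treat the planar zero-temperature metastate. Our examples work by making these fluctuations small.

\smallskip
\emph{Models with many states:} These are known for long-range couplings~\cite{GNS}, and for parity-check Hamiltonians on expander graphs~\cite{PSBRK}. White and Fisher~\cite{WF} argued that some short-range models in three or more dimensions have many incongruent states. Their criterion for stability in a field is of Imry--Ma type and cannot be met by short-range couplings in the plane.

\smallskip
\emph{Ideas used below:} That maxima of many variables fluctuate little and depend chaotically on the disorder is familiar from the random energy model~\cite{De} and from superconcentration~\cite{Ch}. We use concatenation of codes~\cite{Fo}, and we hide a message in a coset as in~\cite{Wy}. Codes were first viewed as spin glasses in~\cite{So}. Our telescoping step resembles the pinning lemma of~\cite{Mo}. Hierarchical error correction was used to refute another low-dimensional uniqueness conjecture in~\cite{Ga}.

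\section{Strategy of the proof}\label{s:strategy}

The Imry--Ma estimate compares two patterns that are fixed before the field is drawn. We let a square carry a \emph{label}, and let each label stand for a large family of patterns, among which the system is free to choose.

A square of level $j$ is divided into $n$ parts, whose labels are pushed to form a word of a linear code. Take nested codes $\{0\}=C_0\subset C_1\subset\dots\subset C_K$ in which distinct words differ in nearly all coordinates. The Hamiltonian asks for a word of $C_r$, and the label of the square is the coset of $C_{r-1}$ that contains this word. Changing the label changes nearly all labels at every lower level, down to the spins.

Suppose that an energy $\theta$ per site suffices to impose the labels of the parts. The gains in free energy from replacing $C_{r-1}$ by $C_r$ then add up to at most $\theta$ per site. For a typical $r$, imposing the label of the square therefore costs at most about $\theta/K$ per site. Since $K$ is nearly $n$, the cost of imposing a label at scale $L$ is far below $L$. It can be paid at all scales without violating~\eqref{e:bbe}, and labels imposed at larger and larger scales produce distinct states.

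Two further constructions are needed. A translation-invariant system has no preferred grid, so in Section~\ref{s:TI} we use additional spins of high susceptibility to read local coordinates from the disorder. In Section~\ref{s:NN} we implement the codes at positive temperature by wires made of Ising ferromagnets.

\section{Notation and preliminaries}\label{s:prelim}

The letters $C,c$ denote positive absolute constants. For $j\ge0$ let
\[
k_j=100(j+1)^2,\qquad G_j=\F_2^{k_j},\qquad\text{so that}\quad\sum_{j\ge0}3/k_j<0.05 .
\]
Labels of level $j$ are elements of $G_j$. The first lemma is a Gilbert--Varshamov bound.

\begin{lemma}\label{l:code}
Let $j\ge1$, $n\ge k_j$ and $K=\lfloor n/k_j\rfloor$. There is a linear map $E:G_j^K\to G_{j-1}^n$ such that, for every $y\ne0$, at most $3n/k_{j-1}$ of the $n$ coordinates of $E(y)$ vanish.
\end{lemma}

\begin{proof}
For a uniformly random linear map, a given $y\neq 0$ fails with probability at most $2^n2^{-3n}$. There are fewer than $2^n$ choices of $y$.
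\end{proof}

The next lemma turns a disagreement of samples into a disagreement of thermal averages.

\begin{lemma}\label{l:freeze}
Let $X$ be a $\pm1$-valued observable, $h>0$ and $g$ a standard Gaussian variable. Let $\mu\propto e^{hgX}\nu$, where $\nu$ is a random probability measure independent of $g$. Then for any random probability measure $\mu'$,
\[
\E|\mu(X)-\mu'(X)|\ge 2\,\E\,(\mu\otimes\mu')\bigl(X(\sigma)\ne X(\sigma')\bigr)-1/h .
\]
\end{lemma}

\begin{proof}
Let $a=\mu(X)$ and $a'=\mu'(X)$. Twice the probability of disagreement is $1-aa'\le 1-a^2+|a-a'|$. Gaussian integration by parts gives $h\,\E(1-a^2)=\E(ga)\le1$.
\end{proof}

We use three standard inequalities.
\begin{itemize}
\item \emph{Gaussian concentration:} if $\xi$ is a standard Gaussian vector and $V$ is $b$-Lipschitz, then $\ln\E e^{V(\xi)}\le\E V(\xi)+b^2/2$.
\item \emph{\v Sid\'ak's inequality}~\cite{Si}: a centered Gaussian vector satisfies $\P(|g_i|\le b_i\ \forall i)\ge\prod_i\P(|g_i|\le b_i)$.
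\item \emph{Isoperimetry:} if $S\subset\Z^2$ is a square and $e$ edges join $X\subset S$ to $S\setminus X$, then $\min(|X|,|S\setminus X|)\le Ce^2$.
\end{itemize}

\section{Proofs for translation-invariant systems}\label{s:TI}

We prove Theorems~\ref{t:zero} and~\ref{t:pos} together, and call them the cases $T=0$ and $T=1$. In the second case $\beta=1$. In the first it suffices to treat one value of $\lambda$, since the Hamiltonian can be rescaled.

\subsection{Construction}
Let $D=10010$, $\alpha_0=2k_0$ and $\theta_0=1000(k_0+2\alpha_0k_0)$. Let $Q_0$ be sufficiently large; the constants $C,c$ do not depend on it. Set
\[
Q_j=Q_{j-1}^{1.001},\qquad \theta_j=\theta_{j-1}Q_j^{-1.9},\qquad\Theta=\theta_0Q_1^{1900}\ge1 .
\]
When a level $j\ge1$ is fixed we usually drop the index $j$, and write
\begin{gather*}
Q=Q_j,\qquad\theta=\theta_{j-1}=\Theta Q^{-1900},\qquad\theta'=\theta_j,\qquad \ell=\lceil Q^{900}\rceil,\qquad\gamma=Q^{-400},\\
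\alpha=\sqrt\Theta\,Q^{-2},\quad Y_*=\sqrt\Theta\,Q^{-700},\quad\Delta=\sqrt\Theta\,Q^{-712},\quad\rho=\lceil Q^{1003}\rceil,\quad R=\lfloor Q^{2000}\rfloor .
\end{gather*}
Choose distinct primes $p_1,\dots,p_D\in[Q,2Q]$, and put $\Pi=p_1\cdots p_D$, $L_j=p_1\cdots p_{1002}$ and $L_0=0$. A square of side $L_j$ is divided into $n=p_1^2$ equal \emph{cells}. Their side is at least $Q^{1001}$, whereas
\begin{equation}\label{e:scales}
L_{j-1}\le CQ^{1001-1/1001}.
\end{equation}
We view a word $c\in G_{j-1}^n$ as a function on the square that is constant on cells. Take $K$ and $E$ from Lemma~\ref{l:code}, and define
\[
C_r=E(G_j^r\times\{0\}^{K-r}),\qquad C_r(t)=E(G_j^{r-1}\times\{t\}\times\{0\}^{K-r}),\quad t\in G_j .
\]
The sets $C_r(t)$ are the cosets of $C_{r-1}$ in $C_r$.

\smallskip
\emph{Spins.} A spin is a sequence $\sigma_x=(s_x,u^1_x,u_x^2,\dots)$, with $s_x\in G_0$ (layer $0$) and $u_x^j\in I_j^D$ (layer $j$).
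\begin{itemize}
\item For $T=1$, let $A=\sqrt\Theta\,Q$ and $I=[-A,A]$. Under $\kappa$ all coordinates are independent, $s_x$ is uniform, and each coordinate of $u^j_x$ is a standard Gaussian variable conditioned to lie in $I_j$.
\item For $T=0$, let $A=\sqrt\Theta\,Q^{-1}$ and $I=[-A,A]\cap Q^{-1000}\Z$. Each site carries the bounded energy $\frac12\sum_j|u_x^j|^2$.
\end{itemize}
The function
\[
F(\sigma_x)=\Bigl(\alpha_0(-1)^{s_{x,1}},\dots,\alpha_0(-1)^{s_{x,k_0}},\ \sum_{j\ge1}\alpha_ju_x^j\Bigr)\in\R^{k_0+D}
\]
is continuous because $\sum_j\alpha_jA_j<\infty$. We take $\lambda=\max|F|$ and $f=F/\lambda$.

\smallskip
\emph{Local coordinates.} Fix a level $j$, and let $u^{(i)}$ be the $i$th coordinate of $u^j$. Define
\[
Y^i_x=(\phi_iu^{(i)})_x=\ell^{-2}\sum_{z\in\{0,\dots,\ell-1\}^2}u^{(i)}_{x+p_iz},\qquad
U^j_x=-\frac{1-\gamma}2\sum_{i\le D}\min\bigl((Y^i_x)^2,Y_*^2\bigr).
\]
Let $b^i_x$ maximize $b\mapsto Y^i_{x-b}$ over $\{0,\dots,p_i-1\}^2$, with ties broken lexicographically. Let $\gap^i_x$ be the difference between the two largest of these $p_i^2$ values. Using the Chinese remainder theorem, define $\pi_x\in(\Z/\Pi\Z)^2$, and also $w_x\in[0,1]$, by
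\[
\pi_x\equiv b_x^i\pmod{p_i}\ \text{ for all }i,\qquad w_x=\prod_{i\le D}\min(1,\gap_x^i/\Delta).
\]
Let $\pi'_x\in\{0,\dots,L_j-1\}^2$ be the residue of $\pi_x$ modulo $L_j$. We associate with $x$ the square $B_x=x-\pi'_x+\{0,\dots,L_j-1\}^2$ and the \emph{address} $\pi_x-\pi_x'$.

\smallskip
\emph{The Hamiltonian.} The \emph{design} of level $j$ consists of an index $r\in\{1,\dots,K\}$ and a table $a:(\Z/\Pi\Z)^2\to G_{j-1}^n$. We draw all indices and table entries uniformly, independently of each other and of $\eta$. One realization will be fixed at the end.

The \emph{mismatch} $d_x^j(t)\in[0,1]$ of a configuration with the label $t\in G_j$ is defined recursively. Let $d^0_x(t)=1_{\{s_x\ne t\}}$. For a square $B$ of side $L_j$ and a set $\mathcal A\subset G_{j-1}^n$, let
\[
\dist_B(\mathcal A)=\min_{c\in\mathcal A}\sum_{y\in B}d_y^{j-1}(c(y)),\qquad
d^j_x(t)=1-w_x+\frac{w_x}{L_j^2}\dist_{B_x}\bigl(a(\pi_x-\pi'_x)+C_r(t)\bigr).
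\]
The formal Hamiltonian is $\sum_{j\ge1}\sum_x\Phi_x^j$, where
\[
\Phi^j_x=U_x^j+\theta_{j-1}\min_{t\in G_j}d_x^j(t).
\]
All these definitions commute with translations. We also use them, for levels $j\le J$, on a torus $\T=(\Z/N\Z)^2$. Here $N=N(J)$ is a sufficiently large multiple of $\prod_{j\le J}\Pi_j\rho_jR_j$.

\subsection{Locality of the Hamiltonian}
Let $\varepsilon=\Theta Q^{-1399}$ and $\zeta=\Theta Q^{-698}$. Note that $\rho\sqrt{\varepsilon\zeta}\le\Theta Q^{-45}$.

\begin{lemma}\label{l:size}
The functions $d_x^j(t)$ and $\Phi^j_x$ are continuous, and depend only on the layers $0,\dots,j$ in $x+\Lambda_\rho$. Moreover $|\Phi_x^j|\le\varepsilon$. If $\delta$ denotes the change caused by modifying one spin, then
\[
\sum_x\max_t|\delta d_x^j(t)|\le Q^{716},\qquad\sum_x|\delta\Phi_x^j|\le\zeta .
\]
\end{lemma}

\begin{proof}
The range follows by induction, and $|\Phi^j_x|\le DY_*^2+\theta\le\varepsilon$.

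First change the $Y^i$ while keeping $d^{j-1}$ fixed, and put $h_x=2\Delta^{-1}\sum_{i,b}|\delta Y^i_{x-b}|$. If $\pi_x$ is unchanged, then $|\delta w_x|\le h_x$. If $\pi_x$ changes, then $w_x\le h_x$ both before and after. In either case $|\delta d^j_x(t)|\le h_x$, which also gives continuity by induction. Since $\sum_x|\delta Y_x^i|\le2A$, we have $\sum_xh_x\le CQ^2A/\Delta\le CQ^{715}$.

Next change $d^{j-1}$. A site lies in $B_x$ for at most $4L_j^2$ values of $x$, so by induction this contributes at most $4Q_{j-1}^{716}$. This proves the first bound. Finally, $\sum_x|\delta\Phi^j_x|\le2DAY_*+\theta Q^{716}\le\zeta$.
\end{proof}

In the next two proofs we tile space by squares $S$ of side $\rho$, and let $S^+$ be the concentric square of side $3\rho$. The sum $\Phi_S=\sum_{x\in S}\Phi^j_x$ depends only on the spins in $S^+$, and every edge lies in at most nine of the $S^+$.

For $T=1$, fix a constant configuration $o$. The system of Theorem~\ref{t:pos} is
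\[
H_\Lambda(\sigma)=\sum_{j\ge1}\sum_x\bigl[\Phi^j_x(\sigma)-\Phi_x^j(o_\Lambda\sigma_{\Lambda^c})\bigr].
\]

\begin{lemma}\label{l:bbe}
This family is continuous, translation invariant and consistent, and it satisfies~\eqref{e:bbe}.
\end{lemma}

\begin{proof}
The $j$th term is at most $\zeta_j|\Lambda|$ in absolute value, so the series converges uniformly. The first three properties follow.

Let $\sigma=\sigma'$ on $\Lambda$. The contribution of $\Phi_S$ to $H_\Lambda(\sigma)-H_\Lambda(\sigma')$ is a second difference, in the spins inside and outside $\Lambda$. By Lemma~\ref{l:size} and isoperimetry, its absolute value is at most
\[
\min\bigl(4\varepsilon\rho^2,\ 2\zeta|S^+\cap\Lambda|,\ 2\zeta|S^+\setminus\Lambda|\bigr)\le C\rho\sqrt{\varepsilon\zeta}\,N_S,
\]
where $N_S$ counts the edges of $S^+$ between $\Lambda$ and its complement. Summing over $S$ and $j$ gives~\eqref{e:bbe} with $C_H=C\Theta\sum_jQ_j^{-45}$.
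\end{proof}

For $T=0$ we enlarge the spin to make the interaction nearest neighbor. For each $j\ge1$, the site $x$ also stores a configuration $\chi_x^j$ of the layers $0,\dots,j$ on $\Lambda_{3\rho}$. We read it as a \emph{guess} of these layers on $x+\Lambda_{3\rho}$. An edge is \emph{$j$-broken} if the guesses of its endpoints conflict somewhere, or if one endpoint guesses its own spin wrongly. We replace $\sum_x\Phi^j_x(\sigma)$ by
\begin{equation}\label{e:nn}
\sum_x\Phi^j_0(\chi^j_x)+\Theta Q_j^{-44}\,\#\{j\text{-broken edges}\}.
\end{equation}
The system of Theorem~\ref{t:zero} is the sum of~\eqref{e:nn} over $j$, together with the site energies $\frac12\sum_j|u_x^j|^2$. Its spin space is a product of finite sets. Its site and edge terms are uniformly convergent series of locally constant functions, so they are continuous.

\begin{lemma}\label{l:guess}
On $\T$, for $j\le J$, the energy~\eqref{e:nn} is at least $\sum_x\Phi_x^j(\sigma)$, with equality if all guesses are correct.
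\end{lemma}

\begin{proof}
Let $S^+$ contain $N_S$ broken edges. Remove them, and let $X$ be a largest remaining component of $S^+$. Isoperimetry, applied to each of the other components, gives $|S^+\setminus X|\le CN_S^2$. All sites of $X$ make the same guess on $S^+$. This guess is correct on $X$ unless $|X|=1$, so in any case it is wrong at no more than $CN_S^2$ sites. Hence
\[
\Bigl|\sum_{x\in S}\Phi_0^j(\chi_x^j)-\Phi_S(\sigma)\Bigr|\le\min\bigl(2\varepsilon\rho^2,\ C(\varepsilon+\zeta)N_S^2\bigr)\le C\Theta Q^{-45}N_S .
\]
The sum over $S$ is at most the penalty in~\eqref{e:nn}.
\end{proof}

We can therefore ignore the guesses until Section~\ref{ss:end}.

\subsection{Reading coordinates from the disorder}
For a function $W$ of the spins on $\T$, let
\[
\mathcal P(W)=\ln\int e^W\,d\kappa^{\otimes\T}\quad(T=1),\qquad
\mathcal P(W)=\max_\sigma\Bigl[W-\frac12\sum_{x,j}|u_x^j|^2\Bigr]\quad(T=0).
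\]
In both cases $\mathcal P$ is increasing and convex, commutes with adding constants, and is additive on functions of disjoint sets of coordinates. For a possibly random Hamiltonian $H$, define the pressure
\[
\p(H)=\frac1{|\T|}\E\,\mathcal P\Bigl(-H+\sum_x\eta_x\cdot F(\sigma_x)\Bigr),
\]
where $\E$ averages over all randomness, including the designs. Let $\langle\cdot\rangle_H$ be the corresponding Gibbs measure if $T=1$, and the uniform measure on the maximizers if $T=0$. For the Hamiltonians below there are almost surely finitely many maximizers. In both cases,
\begin{equation}\label{e:tangent}
|\T|^{-1}\E\langle V\rangle_H\le\p(H-V)-\p(H).
\end{equation}

Fix a level $j$ and write $U^j=\sum_xU^j_x$. Let $\eta^{(i)}$ be the component of the field acting on $u^{(i)}$, and set
\[
\Gamma_i=\bigl(1-(1-\gamma)\phi_i^*\phi_i\bigr)^{-1},\qquad\bar u^{(i)}=\alpha\Gamma_i\eta^{(i)},\qquad\bar Y^i=\phi_i\bar u^{(i)} .
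\]
As operators, $1\le\Gamma_i\le\gamma^{-1}$. A bar marks quantities computed from $\bar Y$ in place of $Y$; they depend on $\eta$ only. Call $x$ \emph{regular} if $\overline{\gap}{}^i_x\ge3\Delta$ for all $i$, and $y\mapsto\bar\pi_y-y$ is constant on $x+\Lambda_{L_j}$. Let $e^j_x=0$ if $x$ is regular, $w_x=1$ and $\pi_x=\bar\pi_x$. Let $e_x^j=1$ otherwise, and put $e^j=\sum_xe_x^j$.

\begin{lemma}\label{l:read}
The following estimates hold.
\begin{enumerate}
\item[(a)] $\P(x\text{ is not regular})\le Q^{-5}$.
\item[(b)] $\P(\bar\pi_x=\bar\pi_y)\le Q^{-8005}$ if $0<\|x-y\|_\infty<R$.
\item[(c)] If $H'$ does not depend on layer $j$, then $|\p(U^j+H'\pm Q\theta e^j)-\p(U^j+H')|\le\theta Q^{-3}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $i$ and drop it from the notation. The restrictions of $\bar Y$ to the $p^2$ cosets of $p\Z^2$ are independent and identically distributed. Identify a coset with a square lattice and use the Fourier variable $\xi\in[-\pi,\pi]^2$. We have
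\[
|\hat\phi|^2=\prod_{l=1,2}\frac{\sin^2(\ell\xi_l/2)}{\ell^2\sin^2(\xi_l/2)},\qquad1-|\hat\phi|^2\asymp\omega:=\min(1,\ell^2|\xi|^2),\qquad\hat\Gamma\asymp\frac1{\gamma+\omega},
\]
and $|\hat\phi|^2$ has mean $\ell^{-2}$. Let $g$ be a centered Gaussian field with covariance $\Gamma$. As $N$ is large, Fourier sums are comparable to integrals, and we find
\begin{gather*}
\var g_x\le C,\qquad\var(\phi g)_x\le C\ell^{-2}\ln(1/\gamma)\le Q^{-1798},\\
\var\bar u_x\le C\alpha^2,\qquad\var\bar Y_x\asymp\frac{\alpha^2}{\gamma\ell^2}\asymp\Theta Q^{-1404}.
\end{gather*}
For $|z|\le Q^{1003}$ we have $|1-e^{\mathrm i\xi\cdot z}|^2\le CQ^{206}\omega$. Since $\omega\hat\Gamma\le C$, this gives
\[
\var(\bar Y_{x+pz}-\bar Y_x)\le C\alpha^2Q^{206}\var(\phi g)_x\le C\Theta Q^{-1596}.
\]

(a) The $p^2$ variables $\bar Y_{x-b}$ are independent. Two of them come within $3\Delta$ of each other with probability at most $Cp^4\Delta/\sqrt{\var\bar Y_x}\le CQ^{-6}$. Except with probability $e^{-Q}$, the field $\bar Y$ oscillates by at most $\Delta$ on each coset within $x+\Lambda_{2L_j}$. Outside these events, $y-\bar b_y$ lies in the same coset for all $y\in x+\Lambda_{L_j}$. Take a union bound over $i$.

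(b) At most $2000$ of the primes divide both coordinates of $x-y$. Let $p$ be one of the others, and choose $h$ with $\P(\bar Y_0>h)=p^{-3/2}$. If $\bar b_x=\bar b_y$, then either one of the two maxima is at most $h$, or for some $b$ the independent variables $\bar Y_{x-b}$ and $\bar Y_{y-b}$ both exceed $h$. This has probability at most $2e^{-\sqrt p}+1/p\le2/Q$. Different primes use independent components of $\eta$, and $(2/Q)^{8010}\le Q^{-8005}$.

(c) By additivity we may take $H'=0$. By monotonicity and convexity it suffices to bound $\p(U^j-Q\theta e^j)-\p(U^j)$ from above. If $x$ is regular and $|Y^i_{x-b}-\bar Y^i_{x-b}|<\Delta$ for all $i,b$, then $e^j_x=0$. Therefore
\[
Q\theta e^j\le Q\theta\,\#\{\text{irregular sites}\}+\sum_iV^i,\qquad V^i=\varkappa\sum_x|Y_x^i-\bar Y_x^i|,\quad\varkappa=4Q^3\theta/\Delta .
\]
The first term contributes at most $\theta Q^{-4}$ to the pressure. By additivity, it remains to show that a single $V=V^i$ contributes at most $C\theta Q^{-60}$.

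Complete the square in the exponent for $u=u^{(i)}$, including the term $-|u|^2/2$. Up to an additive constant, the exponent without $V$ is
\[
-\tfrac12(u-\bar u)\cdot\Gamma^{-1}(u-\bar u)-W(u),\qquad W=\frac{1-\gamma}2\sum_x(Y_x^2-Y_*^2)_+,\qquad u\in I^\T .
\]
For $T=1$ we normalize by the full Gaussian integral. We bound the resulting log-integral, or maximum, from above with $V$ and from below without it.

For the upper bound, discard $W$ and the constraint $u\in I^\T$. The function $V$ vanishes at $\bar u$ and is $\varkappa|\T|^{1/2}$-Lipschitz. Gaussian concentration for $T=1$, or direct maximization for $T=0$, gives the bound
\[
|\T|\bigl(\varkappa Q^{-899}+\varkappa^2/(2\gamma)\bigr)\le|\T|\,\theta Q^{-60}.
\]

For the lower bound, let $v_x$ be a point of $I\cap[-A/2,A/2]$ nearest to $\bar u_x$. For $T=0$, take $u=v$. For $T=1$, substitute $u=v+g$, and restrict to the symmetric set where $|g_x|\le A/2$ and $|(\phi g)_x|\le Y_*/2$ for all $x$. This set has probability at least $(1-e^{-Q})^{2|\T|}$ by \v Sid\'ak's inequality. The term of the quadratic form that is linear in $g$ can be dropped, by symmetry and Jensen's inequality. Using $\Gamma^{-1}\le1$ and $|Y_x|\le A$, we get in both cases the lower bound
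\[
-\tfrac12|v-\bar u|^2-A^2\,\#\{x:|(\phi v)_x|>Y_*/2\}-4e^{-Q}|\T| .
\]
Now $|v_x-\bar u_x|\le Q^{-1000}+|\bar u_x|1_{\{|\bar u_x|>A/2\}}$. Moreover, $A$ and $Y_*$ exceed the standard deviations of $\bar u_x$ and $\bar Y_x$, respectively, by a factor of at least $cQ$. So the expectation of the last display is at least $-C\Theta Q^{-2000}|\T|\ge-\theta Q^{-60}|\T|$.
\end{proof}

\subsection{The cost of imposing labels}
Let $H^j=\sum_{i\le j}\sum_x\Phi_x^i$, with $H^0=0$. For a field of labels $t:\T\to G_j$, let $\D^j(t)=\sum_xd_x^j(t(x))$. Let $\rough_j(t)$ be the expected fraction of sites $x$ such that $t$ is not constant on $x+\Lambda_{L_j}$. The following estimate is the heart of the proof.

\begin{proposition}\label{p:main}
There are numbers $\delta_j\le0.01$ with the following property. Let $0\le j\le J$, and let $t:\T\to G_j$ be random, with $(t,\eta)$ independent of the designs of levels $1,\dots,j$. Then
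\[
\p\bigl(H^j+\theta_j\D^j(t)\bigr)\ge\p(H^j)-\theta_j\bigl(\delta_j+\rough_j(t)\bigr).
\]
\end{proposition}

\begin{proof}
For $j=0$, restricting to $s_x=t(x)$ lowers the pressure by at most $k_0+2\alpha_0k_0$, so $\delta_0=0.001$ works. Let $j\ge1$ and assume the statement for $j-1$.

\smallskip
\emph{Step 1: replacing the coordinates by functions of the disorder.} Call the squares $\bar B_x$, with $x$ regular, \emph{blocks}. Every $y$ in such a block satisfies $\bar B_y=\bar B_x$, so distinct blocks are disjoint. All sites of a block $B$ have the same barred address, namely the value of $\bar\pi$ at its lower left corner. Let $a_B$ be the table entry at this address, and let $t_B$ be the value of $t$ at that corner. For sets $\mathcal A_B\subset G_{j-1}^n$ write
\[
\D[\mathcal A_B]=\sum_{\text{blocks }B}\dist_B(\mathcal A_B).
\]
This function does not depend on layer $j$. Spread each summand evenly over its block and compare site by site. This gives
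\[
\Bigl|\sum_x\min_{t'}d_x^j(t')-\D[a_B+C_r]\Bigr|\le e^j,\qquad\D^j(t)\le\D[a_B+C_r(t_B)]+e^j+\mathcal R,
\]
where $\mathcal R$ is the number of sites counted in $\rough_j(t)$. Also $\D[a_B+C_r]\le\D[a_B+C_r(t_B)]$. With $\tilde H=H^{j-1}+U^j$, Lemma~\ref{l:read}(c) yields
\begin{align}
\p(H^j)&\le\p\bigl(\tilde H+\theta\D[a_B+C_r]\bigr)+\theta Q^{-3},\label{e:up}\\
\p\bigl(H^j+\theta'\D^j(t)\bigr)&\ge\p\bigl(\tilde H+(\theta+\theta')\D[a'_B+C_{r-1}]\bigr)-\theta Q^{-3}-\theta'\rough_j(t).\label{e:low}
\end{align}
Here $a'_B=a_B+E(0,\dots,0,t_B,0,\dots,0)$, with $t_B$ in position $r$.

\smallskip
\emph{Step 2: making the shifts independent.} Attach to the blocks fresh independent uniform words $\hat a_B\in G_{j-1}^n$. We claim that replacing $a_B$ in~\eqref{e:up}, or $a'_B$ in~\eqref{e:low}, by $\hat a_B$ changes the pressure by at most $\theta Q^{-3}$.

Tile $\T$ by squares of side $R$. Delete each term $\Phi^i_x$, $U^j_x$ or $\dist_B$ whose range meets two tiles. By Lemma~\ref{l:size}, this changes the pressure by at most
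\[
CR^{-1}\sum_{i\le j}\varepsilon_i\rho_i\le C\Theta/R\le C\theta Q^{-100}.
\]
Now $\mathcal P$ is a sum over tiles. Condition on $\eta$, $t$, $r$ and the lower designs. If the blocks in a tile have distinct addresses, then $(a_B)$, $(a'_B)$ and $(\hat a_B)$ have the same conditional law on that tile. By Lemma~\ref{l:read}(b), an address is repeated in a given tile with probability at most $R^4Q^{-8005}\le Q^{-5}$. In that case the replacement changes the contribution of the tile by at most $2\theta R^2$. The claim follows.

\smallskip
\emph{Step 3: telescoping.} For deterministic $0\le q\le K$ and $\vartheta\ge0$, let
\[
\psi_q(\vartheta)=\p\bigl(\tilde H+\vartheta\D[\hat a_B+C_q]\bigr)-\p(\tilde H)\in[-\vartheta,0].
\]
This is nondecreasing in $q$ and convex in $\vartheta$. Let $\hat t:\T\to G_{j-1}$ equal $\hat a_B$ on each block $B$, and $0$ elsewhere. Then $(\hat t,\eta)$ is independent of the lower designs, and $\D[\hat a_B+C_0]\le\D^{j-1}(\hat t)$. By~\eqref{e:scales} and Lemma~\ref{l:read}(a), $\rough_{j-1}(\hat t)\le CQ^{-1/1001}$. The term $U^j$ cancels in $\psi_q$ by additivity, so the induction hypothesis gives
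\[
\psi_q(\theta)\ge\psi_0(\theta)\ge-\theta\delta',\qquad\delta'=\delta_{j-1}+CQ^{-1/1001}.
\]
Since $\psi_q(0)=0$, convexity implies $\psi_q(\theta+\theta')\ge\psi_q(\theta)-\theta'\delta'$. Hence
\[
\frac1K\sum_{q=1}^K\bigl[\psi_{q-1}(\theta+\theta')-\psi_q(\theta)\bigr]\ge-\theta'\delta'+\frac{\psi_0(\theta)-\psi_K(\theta)}K\ge-\theta'\delta'-\frac\theta K .
\]
The index $r$ is uniform, so~\eqref{e:up}, \eqref{e:low} and Step 2 give
\[
\p\bigl(H^j+\theta'\D^j(t)\bigr)-\p(H^j)\ge-\theta'\delta'-\theta/K-4\theta Q^{-3}-\theta'\rough_j(t).
\]
Finally, $\theta=Q^{1.9}\theta'$ and $K\ge Q^2/(2k_j)$. We may therefore take
\[
\delta_j=\delta_{j-1}+CQ_j^{-1/1001}+2k_jQ_j^{-0.1},
\]
which stays below $0.01$ if $Q_0$ is large.
\end{proof}

\subsection{Proof of Theorems~\ref{t:zero} and~\ref{t:pos}}\label{ss:end}
For a constant label $t\in G_J$, let $H^{J,t}=H^J+\theta_J\D^J(t)$. Proposition~\ref{p:main} and~\eqref{e:tangent} give
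\begin{equation}\label{e:obey}
\E\langle d_0^J(t)\rangle_{H^{J,t}}\le0.01 .
\end{equation}
Let $1\le j\le J$. Apart from $U^j$, the terms of $H^{J,t}$ that involve layer $j$ have a sum in $[0,2\theta_{j-1}|\T|]$. Applying~\eqref{e:tangent} to $V=Q_j\theta_{j-1}e^j$ and using Lemma~\ref{l:read}(c), we get
\begin{equation}\label{e:err}
\E\langle e_0^j\rangle_{H^{J,t}}\le3/Q_j .
\end{equation}

Fix two distinct labels in $G_J$. Given $\eta$ and the designs, sample $\sigma$ and $\sigma'$ independently from the two resulting systems. Define
\[
g_x^j=\min\Bigl(1,\ \min_{t\ne t'}\bigl[d_x^j(t;\sigma)+d_x^j(t';\sigma')\bigr]\Bigr),\qquad\text{so that}\quad g^0_x=1_{\{s_x=s_x'\}} .
\]
Suppose that $e_x^j(\sigma)=e^j_x(\sigma')=0$. Then the two mismatches at $x$ are computed on the same block $B$ and with the same shift. For $t\ne t'$, Lemma~\ref{l:code} shows that the minimizing words agree on at most a fraction $3/k_{j-1}$ of $B$. Hence
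\[
g_x^j\ge\frac1{|B|}\sum_{y\in B}g_y^{j-1}-\frac3{k_{j-1}} .
\]
Sites outside the blocks have $e_x^j=1$, so summation over $x$ gives
\[
\sum_xg_x^{j-1}\le\sum_xg_x^j+e^j(\sigma)+e^j(\sigma')+3|\T|/k_{j-1}.
\]
Iterating, and using~\eqref{e:obey} and~\eqref{e:err}, we find that the annealed probability of $s_0=s'_0$ is at most
\[
0.02+\sum_j6/Q_j+0.05\le0.1 .
\]
Let $\mu,\mu'$ be the two Gibbs measures if $T=1$, and the point masses at $\sigma,\sigma'$ if $T=0$. In the latter case, equip the configurations with correct guesses up to level $J$ and with constant guesses above it. Set
\[
Z_v=\sum_{b\le k_0}\bigl|\mu\bigl((-1)^{s_{v,b}}\bigr)-\mu'\bigl((-1)^{s_{v,b}}\bigr)\bigr| .
\]
Then $\E Z_0\ge1.8-k_0/\alpha_0>1$. This is immediate for $T=0$, and follows from Lemma~\ref{l:freeze} for $T=1$.

Extend everything periodically to $\Z^2$ and let $J\to\infty$. By tightness, the joint law of the designs and $(\eta,\mu,\mu')$ converges along a subsequence. In the limit, $\eta$ is an i.i.d.\ Gaussian field independent of the designs, the law of $(\eta,\mu,\mu')$ given the designs is translation invariant, and $\E Z_0\ge1$.

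Consider the energy change caused by modifying the spins in a finite set $\Lambda$. By Lemma~\ref{l:size} and~\eqref{e:nn}, the term $\theta_J\D^J(t)$ and the omitted levels $j>J$ contribute $o(1)|\Lambda|$ to it as $J\to\infty$, uniformly in the configurations and designs. The limiting energy change is jointly continuous in the configurations, the designs and $\eta$. So for $T=1$ the DLR equations pass to the limit, and $\mu,\mu'$ are Gibbs measures for the system of Lemma~\ref{l:bbe}. For $T=0$, Lemma~\ref{l:guess} shows in the same way that they are point masses at ground configurations of the nearest-neighbor system.

By the ergodic theorem, $|\Lambda_L|^{-1}\sum_{v\in\Lambda_L}Z_v$ converges almost surely, and its limit is at least $1$ with positive probability. Fix designs for which this event has positive conditional probability. The Hamiltonian is now deterministic. Consider the set of $\eta$ admitting a pair of Gibbs measures, respectively ground configurations, for which the lower limit of this average is at least $1$. This set is analytic, hence measurable. It is translation invariant and has positive probability, so it has probability one. Since $|\mu(f_v)-\mu'(f_v)|\ge\alpha_0Z_v/(\lambda\sqrt{k_0})$, both theorems follow. \qed

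\section{Proof for the nearest-neighbor system at positive temperature}\label{s:NN}

This section proves Theorem~\ref{t:NN}. It uses only Section~\ref{s:prelim}, and its notation is independent of Section~\ref{s:TI}.

\subsection{Wires}
Let $s$ be odd. An \emph{$s$-wire} $W$ is the union of a finite family of $s\times s$ squares, any two of which are joined by a chain of unit translations within the family. The Ising model on $W$ has spins in $\F_2$, free boundary conditions, and energy $1$ for each disagreeing edge. Seen from a few distant points, it behaves like a single bit observed with independent errors.

\begin{lemma}\label{l:wire}
Let $s$ and $\beta$ exceed an absolute constant. Let $W$ be an $s$-wire with $|W|\le s^{10}$, and let $x_1,\dots,x_M$, with $M\le\sqrt s$, be the centers of disjoint squares of its family. There is $p=p(s,\beta)\le e^{-\beta}$ with the following property. Let $b$ be a uniform bit, and let $\xi_i$ be independent Bernoulli$(p)$ variables. Then the law of the spins at $x_1,\dots,x_M$ has a density $R$ with respect to the law of $(b+\xi_i)_{i\le M}$, and $|\ln R|\le e^{-s}$.
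\end{lemma}

\begin{proof}
We use the random-cluster representation; see~\cite{Gr}. Given all other edges, an edge is closed with probability at most $2e^{-\beta}$. So, except with probability $C|W|(8e^{-\beta})^{s/10}$, no self-avoiding dual path crosses $s/10$ consecutive closed edges of $W$. On this event, planar duality shows that each square of the family has exactly one open cluster of diameter at least $s/4$. The overlap of two consecutive squares has an open crossing, so these clusters are all connected.

Let $I_i$ be the event that $x_i$ is connected to $\ell_\infty$-distance $\lceil s/4\rceil$. Let $1-2p$ be its probability under the wired measure on the square centered at $x_i$. If $I_i$ fails, a dual circuit surrounds $x_i$, so $2p\le\sum_{l\ge4}l(8e^{-\beta})^l\le e^{-\beta}$.

Given the edges outside this square, the probability of $I_i$ lies between its free and wired values. The two measures can be coupled to agree inside the outermost open circuit of the free configuration. So the two values differ by at most the probability of a dual crossing of the annulus, which is at most $Cs(8e^{-\beta})^{s/10}$.

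The points $x_i$ for which $I_i$ fails lie in distinct clusters of their own. Give each cluster a uniform spin. The preceding estimates show that the two laws in the statement are within $e^{-\beta s/30}$ in total variation. Under the Ising law, every outcome has probability at least $(1+e^{4\beta})^{-M}\ge e^{-5\beta\sqrt s}$. The bound on $R$ follows.
\end{proof}

\subsection{Construction}
Set
\[
n_j=9^{k_j^2},\qquad K_j=\lfloor n_j/k_j\rfloor,\qquad M_j=4^{k_0+\dots+k_j},\qquad M'_j=n_j^4M_j,
\]
and take $E_j:G_j^{K_j}\to G_{j-1}^{n_j}$ from Lemma~\ref{l:code}.

\smallskip
\emph{Blocks.} A block of level $0$ is a square whose side $L_0$ is a large odd constant. A block of level $j\ge1$ is a square of side $L_j$, containing a $\sqrt{n_j}\times\sqrt{n_j}$ array of blocks of level $j-1$, its \emph{children}. They are separated from each other and from its boundary by corridors of width $w_j=\lfloor L_{j-1}^{1/2}\rfloor$. The \emph{central} blocks $B_j^*=\Lambda_{l_j}$ are nested and exhaust $\Z^2$. Their other descendants are called \emph{ordinary}.

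An ordinary block of level $j\ge1$ has a \emph{type} $r\in\{1,\dots,K_j\}$, determined by its position in its parent. Each type is given to at most $2n_{j+1}/K_j$ positions.

\smallskip
\emph{Bits and checks.} A \emph{check} involves at most three bits, and is violated if their sum is nonzero. Each block $B$ of level $j$ owns a label $t_B\in G_j$. If $j\ge1$, it gives each child an \emph{instruction} in $G_{j-1}$, as follows.
\begin{itemize}
\item For a central block, every instruction consists of the first $k_{j-1}$ bits of $t_B$.
\item An ordinary block of type $r$ also owns variables $y_1,\dots,y_{r-1}\in G_j$, the instructions $c\in G_{j-1}^{n_j}$, and auxiliary bits holding partial sums. Its \emph{internal} checks express
\[
c=E_j(y_1,\dots,y_{r-1},t_B,0,\dots,0),
\]
in such a way that each $(y_1,\dots,y_{r-1},t_B)$ extends uniquely to a solution. At most $n_j^3$ bits and $n_j^3$ checks are needed. Each internal check is repeated $M'_j$ times.
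\end{itemize}
Each bit of $t_B$ is joined to the corresponding bit of the instruction that $B$ receives by a two-bit \emph{link} check. This check is repeated $M_j$ times if $B$ is ordinary, and $M_j'$ times if $B$ is central. Finally, each label bit of an ordinary block of level $0$ has a \emph{probe}. A probe is a one-bit check of zero energy, through which the field will act.

\smallskip
\emph{Embedding in the plane.} Assign internal checks to their block, and the links and probes of a block to its parent. A block of level $j$ is assigned at most $N_j=n_j^8M_j$ checks, counted with repetitions. We have $\ln N_j\le Cj^4$ and $\ln L_j\ge\ln L_0+cj^5$. So if $L_0$ is large, then $N_{j+1}\le L_{j-1}^{1/10}$ for all $j\ge1$.

Let $s_j$ be the largest odd integer not exceeding $L_{j-1}^{1/4}$, and put $s_0=s_1$. The \emph{track} of the $i$th check assigned to a block of level $j$ consists of the $i$th strip of width $s_j$ in each horizontal and each vertical corridor of the block. Its horizontal strips are prolonged by $w_{j+1}$ to the right, across the adjacent corridor of the parent. Any two tracks of one block, or of a block and its parent, cross. Every site lies in at most three tracks. The \emph{location} of a check is the center of one crossing of its track with itself.

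The wire $W_b$ of a bit $b$ is the union of the tracks of the checks involving $b$. Put a separate Ising model on each wire. The spins of $W_b$ at the locations of these checks are the \emph{terminals} of $b$. If $b$ is owned at level $j$, then $W_b$ and its terminals satisfy the hypotheses of Lemma~\ref{l:wire} with $s=s_j$. Let $p_b$ and $R_b$ be given by that lemma.

The Hamiltonian is the sum of the Ising energies, plus $1$ for each check, other than a probe, that is violated by its terminals. At most nine wires pass through a site, so this is a nearest-neighbor system with $\S=\F_2^{10}$ and uniform $\kappa$. We reserve the first coordinate for the terminals of probes, and set $f(\sigma_v)=(-1)^{\sigma_{v,1}}$. Unused coordinates do not interact.

\subsection{Reduction to bits}
From now on $\lambda\le\lambda_0$ and $\beta\ge C_0/\lambda$, with $\lambda_0\le1$ small and $C_0$ large. In a finite system of wires, Lemma~\ref{l:wire} represents the law of the terminals as a marginal of a measure on bits and terminals. Its weight is the product of:
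\begin{itemize}
\item a factor $p_b$ for each terminal that differs from its bit $b$, and $1-p_b$ for each that agrees;
\item the factors $R_b$, each invariant under flipping all terminals of $b$;
\item the Boltzmann factors of the checks and of the field at the probes.
\end{itemize}
We use three facts about such measures.

(i) Dropping the factors $R_b$ for the bits owned by a block of level $j$, its parent and its children multiplies probabilities by a factor in $[e^{-\epsilon_j},e^{\epsilon_j}]$, where $\epsilon_j=2^{-j-10}$. This follows from Lemma~\ref{l:wire} if $L_0$ is large.

(ii) Once $R_b$ is dropped for all bits of an internal or link check, the terminals of that check can be summed out. Up to a constant, this leaves a factor $e^{-\beta'}$ if the \emph{bits} violate the check, and $1$ otherwise. Here
\[
e^{-\beta'}=\frac{p'+(1-p')e^{-\beta}}{1-p'+p'e^{-\beta}},
\]
where $p'\le3e^{-\beta}$ is the probability of an odd number of errors. Thus $\beta/2\le\beta'\le\beta$.

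(iii) The bits of an ordinary block of level $j$ violate some internal check with probability at most $2e^{-M'_j}$. The same bound holds for the event that the label of $B^*_j$ differs from its instruction. To see this, apply (i) and (ii), and condition on the bits that the block does not own. There are at most $2^{n_j^3}$ assignments of its own bits, and one of them satisfies all the checks in question. A violation costs at least $\beta M'_j/2$, while at most $M_j'/10$ other checks involve these bits.

For an ordinary block $B$ of level $j$, let $\nu_B$ be the measure formed from the bits of $B$ and its descendants, the checks among them and their probes, with $R_b$ dropped for the bits owned by $B$. Let $P_B$ be the law of $t_B$ under $\nu_B$. For $c\in G_j$ let
\[
\nu_B^c\propto e^{-\beta'M_j|t_B-c|}\,\nu_B,
\]
where $|\cdot|$ is the Hamming weight and $\beta'$ is the value for the links of $B$. In a larger system, after dropping $R_b$ for $B$ and its parent, $\nu_B^c$ is the conditional law of this part given that $B$ receives the instruction $c$. For every $c$,
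\begin{equation}\label{e:chi}
\nu_B^c(t_B\ne c)\le\chi_B:=\min\bigl(1,e^{\Gamma_B-\beta M_j/2}\bigr),\qquad\Gamma_B:=\max_t\ln\frac1{P_B(t)} .
\end{equation}

\subsection{Blocks follow their instructions}

\begin{lemma}\label{l:follow}
For any block of level $j+1$, the sum of $\E\chi_B$ over its ordinary children $B$ is at most $5\cdot2^{-k_j/2}n_{j+1}$.
\end{lemma}

\begin{proof}
Markov's inequality gives $\E\chi_B\le4\E\Gamma_B/(\beta M_j)+e^{-\beta M_j/4}$. So it suffices to prove
\begin{equation}\label{e:Gamma}
\sum_B\E\Gamma_B\le\beta M_j2^{-k_j/2}n_{j+1}.
\end{equation}
For $j=0$ this holds because $\E\Gamma_B\le k_0(\ln2+2\beta\lambda)$.

Let $j\ge1$, and let $B_1,\dots,B_{n_j}$ be the children of $B$. Define a random probability measure $P$ on $G_j^{K_j}$ by
\[
P(y)\propto\prod_i\omega_i\bigl(E_j(y)_i\bigr),\qquad\omega_i(c)=\sum_tP_{B_i}(t)\,e^{-\beta'M_{j-1}|t-c|}\in[e^{-\beta k_{j-1}M_{j-1}},1].
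\]
Its law does not depend on the type of $B$. By the chain rule,
\begin{equation}\label{e:chain}
\sum_{r=1}^{K_j}\ln\frac1{P(y_r=0\mid y_{>r}=0)}=\ln\frac1{P(0)}\le2\beta n_jk_jM_{j-1}.
\end{equation}

Any label of $B_i$ extends to an assignment of the bits of $B_i$ and its descendants that satisfies all their internal and link checks. Add this assignment to the bits and terminals, and reverse the sign of $\eta$ at the flipped probes. All weights are preserved. So the law of the function $\omega_i$ is invariant under translations of $G_{j-1}$. The $\omega_i$ are independent and $E_j$ is linear, so the law of $P$ is invariant under translations of $G_j^{K_j}$.

Let $B$ have type $r$. Drop $R_b$ for its children and condition on its internal checks being satisfied. By (i)--(iii),
\[
P_B(t)\ge\tfrac12P(y_r=t\mid y_{>r}=0).
\]
Bounding the maximum over $t$ by a sum and using the invariance, we get
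\[
\E\Gamma_B\le\ln2+2^{k_j}\,\E\ln\frac1{P(y_r=0\mid y_{>r}=0)} .
\]
By~\eqref{e:chain}, the average of the right side over $r$ is at most $5\beta k_j^22^{k_j}M_{j-1}=5\beta k_j^22^{-k_j}M_j$. Each type occurs at most $2n_{j+1}/K_j$ times, and~\eqref{e:Gamma} follows.
\end{proof}

For an ordinary block $B$, let $Z_B(c,c')$ be the average of $|\nu_B^c(f_v)-\nu_B^{c'}(f_v)|$ over the locations $v$ of the probes in $\nu_B$.

\begin{lemma}\label{l:differ}
If $c\ne c'$, then $\E Z_B(c,c')\ge(1.5-4\E\chi_B)/k_0$.
\end{lemma}

\begin{proof}
Let $B$ have level $j$, and sample independently from $\nu_B^c$ and $\nu_B^{c'}$. Let $A_i$ be the expected fraction of the blocks of level $i$ in $B$ that have the same label in both samples. By~\eqref{e:chi}, $A_j\le2\E\chi_B$.

Suppose that a block of level $i$ has different labels in the two samples, and satisfies its internal checks in both. Then at most a fraction $3/k_{i-1}$ of its instructions agree. By (i) and~\eqref{e:chi}, a child $B'$ departs from its instruction with probability at most $2\chi_{B'}$ in each sample. So (iii) and Lemma~\ref{l:follow} give
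\[
A_{i-1}\le A_i+3/k_{i-1}+4e^{-M_i'}+20\cdot2^{-k_{i-1}/2},\qquad\text{hence}\quad A_0\le2\E\chi_B+0.1 .
\]
By (i), the terminal of a probe at $v$ differs from its bit with probability at most $\min(1,Ce^{-\beta+2\beta\lambda|\eta_v|})$. The expectation of this bound is at most $1/(20k_0)$ if $\lambda_0$ is small and $C_0$ is large. Distinct labels differ in at least one of their $k_0$ bits. Therefore the expected fraction of probes at which the two samples differ is at least $(0.8-2\E\chi_B)/k_0$. Apply Lemma~\ref{l:freeze} with $h=\beta\lambda\ge10k_0$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:NN}}
Let $Z^j(c,c')$ be the average of $Z_B(c,c')$ over the $n_{j+1}-1$ ordinary children of $B^*_{j+1}$. The terms are independent and lie in $[0,2]$. For $c\ne c'$, Lemmas~\ref{l:follow} and~\ref{l:differ} give $\E Z^j(c,c')\ge1.4/k_0$. We apply Hoeffding's inequality, a union bound over at most $4^{k_j}$ pairs, and the Borel--Cantelli lemma. It follows that almost surely, for all large $j$,
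\begin{equation}\label{e:allpairs}
Z^j(c,c')\ge1/k_0\qquad\text{for all distinct }c,c'\in G_j .
\end{equation}

For $z\in\F_2^\N$, let $z^j$ denote its first $k_j$ bits. Freeze the wires of the label of $B^*_{J+1}$ to the constant values $z^{J+1}$. Take the Gibbs distribution of the wires owned by $B_J^*$ and its descendants, and of the unused coordinates in $B_J^*$, with all other coordinates frozen arbitrarily. Let $\mu_z$ be a subsequential limit as $J\to\infty$. Every coordinate is eventually unfrozen, so $\mu_z$ is a Gibbs measure.

Fact (iii) applies to all central blocks of level at most $J$, since frozen terminals are copies of a bit without errors. So for $j<J$, the label of $B_{j+1}^*$ equals $z^{j+1}$ except with probability at most $\sum_{i>j}2e^{-M'_i}$. By (i), for each ordinary child $B$ of $B_{j+1}^*$ and each of its probe locations $v$,
\[
|\mu_z(f_v)-\nu_B^{z^j}(f_v)|\le C2^{-j},
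\]
uniformly in $z$ and $\eta$. These locations fill a fraction of $B_{j+1}^*$ that is bounded below, because $\sum_jw_j/L_{j-1}<\infty$. Distinct sequences $z,z'$ have distinct initial segments for all large $j$, so~\eqref{e:allpairs} completes the proof. \qed

\section{Discussion and open problems}\label{s:open}

{\bf Homogeneous short-range systems:} Do~\eqref{e:avg} and~\eqref{e:pt} hold at positive temperature for systems that are both translation invariant and of finite range? The guesses in~\eqref{e:nn} are held in place by couplings that tend to zero with the level, so that device is limited to zero temperature. We also do not know whether Theorem~\ref{t:zero} holds with a finite spin space.

\medskip
{\bf Disorder on every degree of freedom:} In Theorems~\ref{t:zero} and~\ref{t:NN}, the guesses and the interiors of the wires do not feel the field. A natural repaired conjecture concerns finite-range systems with finitely many spin values, in which each value receives its own independent field at each site. This class contains the random-field Potts model, and our results leave it open.

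\medskip
{\bf Spin glasses:} Theorem~\ref{t:zero} shows that translation invariance, nearest-neighbor interactions and Gaussian disorder do not together exclude incongruent ground states in the plane. A proof of uniqueness for the Edwards--Anderson model must use further properties of that model.

\end{document}
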